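\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

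\title[Super Topological Recursion for $\mathcal W$-Superalgebras]{Super Topological Recursion and Gaiotto Vectors for Principal $\mathcal{W}$-Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osuga proved a duality between super Airy structures and an unramified super topological recursion for the $\mathcal N=1$ super Virasoro algebra. We extend it to the principal $\mathcal W$-superalgebra of every basic Lie superalgebra $\mathfrak g$, at every non-critical level, in both the Neveu--Schwarz and the Ramond sector, and for constraints of arbitrary nonnegative slope. The constraints always form a partial super Airy structure of the usual kind if $\mathfrak g$ has no isotropic root. For every other $\mathfrak g$ the duality still holds, but correlators of arbitrarily negative genus occur. As applications, the recursion computes Gaiotto vectors for all these algebras, and the Ramond Gaiotto vectors with matter for $\mathcal N=1$ superconformal blocks.
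\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
An Airy structure \cite{KS,ABCD} is a system of differential constraints whose shape and commutation relations force it to have a unique formal solution. Many examples come from free field modules of $\cW$-algebras, and these are dual to a topological recursion \cite{HAS}. For untwisted modules, Borot, Bouchard, Chidambaram and Creutzig \cite{BBCC} identified the solution with the Gaiotto vector of pure gauge theory.

Building on \cite{SAS,BO}, Osuga \cite{O} found a supersymmetric version in rank one. His main theorem \cite[Theorem 3.4]{O} identifies the solution of certain abstract super loop equations with the free energy of a super Airy structure for the $\mathcal N=1$ super Virasoro algebra, which is $\cW(\osp(1|2))$. He proposed an extension to higher rank, in particular to orthosymplectic $\cW$-superalgebras \cite[Section 5]{O}. He also noted that his construction reaches neither the fermionic Gaiotto vector nor Ito's Gaiotto vectors with matter \cite{Ito}.

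Since then, Aghaei, Kramer, Orantin and Osuga \cite{AKOO} have defined a recursion on super Riemann surfaces from twisted modules of the super Virasoro algebra; see also \cite{HH} for a supercurrent approach to Airy structures. Following \cite{BCJ}, the paper \cite{AKOO} allows \emph{partial} structures, with fewer constraints than variables. Borot, Bouchard and Datta \cite{BBD} developed the general theory of partial Airy ideals, with examples from $\cW(\mathfrak{gl}_r)$ at self-dual level. We know of no earlier extension of Osuga's theorem to a $\cW$-superalgebra of higher rank with odd generators.

\subsection{Goal of This Paper}
We prove the duality for the principal $\cW$-superalgebra $\cW^k(\g)$ of every basic Lie superalgebra $\g$, at every non-critical level and in both sectors (Theorem~\ref{thm:main}). We also enlarge the class of spectral curves in two ways. First, we only ask that no root vanish identically on the Cartan-valued form $\omega_{0,1}$, so its leading coefficient may be singular. Second, the constraints depend on a real slope $\nu\geq0$, subject only to $\nu\geq N-1$, where $N$ bounds the pole orders. The theorem of \cite{O} is the case $\g=\osp(1|2)$, $\nu=N-\frac12$.

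Once there are two fermions, the existence theorems of \cite{SAS,AKOO} no longer apply. An even generator then contains a fermion bilinear of the \emph{same} order as its linear term, so its modes do not have the shape of a super Airy structure. We use two filtrations of $\cW^k(\g)$ to show that, after the odd constraints are solved, these bilinears become commuting nilpotent operators. They can then be removed by conjugation.

One might hope that this difficulty is only apparent, and that the usual genus expansion holds for every $\g$. Theorem~\ref{thm:genus} settles this question. The usual expansion holds on all our curves exactly when $\g$ is a Lie algebra or $\osp(1|2n)$. In all other cases negative genus occurs, although $2g-2+n$ remains positive.

Some ingredients are borrowed. Solving constraints order by order with the Poincar\'e lemma is the method of \cite{KS}. The use of initial data follows \cite{AKOO,BBD}, and is analogous to the blobs of \cite{BS}. For integer slope, our ranges of modes are modelled on those of irregular vectors \cite{GT,KMST}.

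\subsection{Organisation}
Section~\ref{sec:STR} sets up the curves and loop equations, and derives the recursion on the assumption that a solution exists. Section~\ref{sec:SAS} constructs the solution and proves the two theorems. Section~\ref{sec:G} treats Gaiotto vectors, and Section~\ref{sec:C} records what remains open. Two computations are deferred to Appendix~\ref{sec:App}.

\section{Super Topological Recursion}\label{sec:STR}

\subsection{Free Fields}
Throughout, $\g$ is a simple Lie algebra or one of the simple Lie superalgebras
\[
\mathfrak{sl}(m|n),\quad \mathfrak{psl}(n|n),\quad \osp(m|2n),\quad D(2,1;\alpha),\quad F(4),\quad G(3).
\]
Fix a nondegenerate invariant form $(\cdot|\cdot)$, write the Killing form as $2h^\vee(\cdot|\cdot)$, and let $k\neq-h^\vee$. Let $\h$ be a Cartan subalgebra, $r=\dim\h$, and let $\Delta^+=\Delta^+_{\bar0}\sqcup\Delta^+_{\bar1}$ be the positive roots, counted with multiplicity.

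Let $V_{r|s}$ be the vertex superalgebra of $r$ free bosons $J$ and $s$ free fermions $\Gamma$. We list them as $\varphi^1,\dots,\varphi^{r+s}$, with weights $w_i=1$ for bosons and $w_i=\frac12$ for fermions:
\begin{equation}\label{OPE}
\varphi^i(z_1)\varphi^j(z_2)\sim\frac{\delta^{ij}}{(z_1-z_2)^{2w_i}}.
\end{equation}
An index is called even or odd according to the parity of its field. An element $X\in V_{r|s}$ is a normally ordered differential polynomial. Its \emph{symbol} $\bar X(J,\Gamma)$ is obtained by deleting the monomials that contain a derivative. Symbols are multiplicative for the normally ordered product, and
\begin{equation}\label{Poisson}
\overline{X_{(0)}Y}=\pm\sum_i\frac{\partial\bar X}{\partial\Gamma^i}\frac{\partial\bar Y}{\partial\Gamma^i}.
\end{equation}
Given elements $X^1,\dots,X^{r+s}$, with $X^a$ of the parity of $a$, we write
\[
\bar X^a=P_a(J)+\tfrac12\sum_{i,j}B^a_{ij}(J)\Gamma^i\Gamma^j+\cdots\ \ (a\text{ even}),\qquad
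\bar X^a=\sum_iC^a_i(J)\Gamma^i+\cdots\ \ (a\text{ odd}),
\]
with $B^a$ antisymmetric. The following properties of the Miura map are derived in Appendix~\ref{app:Miura}.

\begin{proposition}\label{prop:Miura}
For some $s$ there is an embedding $\cW^k(\g)\subset V_{r|s}$, with $J$ valued in $\h$, and there are generators $X^1,\dots,X^{r+s}$ of weights
\[
d_a=m_a+w_a,\qquad m_a\in\Z_{\geq0},
\]
with the following properties.
\begin{enumerate}
\item The ordered monomials in the $X^a$ and their derivatives span $\cW^k(\g)$.
\item Up to nonzero constants, $\det(\partial P_a/\partial J^i)=\prod_{\alpha\in\Delta^+_{\bar0}}\alpha$ and $\det C=\prod_{\alpha\in\Delta^+_{\bar1}}\alpha$.
\item If $\g$ has no isotropic root, that is, $\g$ is a Lie algebra or $\osp(1|2n)$, then $s\leq1$. Otherwise there are $\tau_0\in\h$, a nonzero $v\in\C^s$, an even index $a$ and $\beta\neq0$ such that
\[
C(\tau_0)v=0,\qquad B^a(\tau_0)v=\beta v.
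\]
\end{enumerate}
\end{proposition}

\subsection{Super Spectral Curves}
Choose the Neveu--Schwarz (NS) or Ramond (R) sector; these are called untwisted and $\mu$-twisted in \cite{O}. Put $\Z_i=\Z+\frac12$ for odd $i$ in the NS sector, and $\Z_i=\Z$ otherwise. Let $\cV$ be the superspace of series
\[
\xi(z)=\sum_i\sum_{l\in\Z_i}c_{i,l}\,\mathbf e_i\,z^{-l-w_i},\qquad c_{i,l}=0\ \text{ for }l\gg0,
\]
where $(\mathbf e_i)$ is the standard basis of $\C^{r|s}$. We call $l$ the mode of a term, and we suppress powers of $dz$. Residue-free bosonic series are paired by $\sum_i\Res(\int\xi^i)\eta^i$, and fermionic series by $\sum_i\Res\xi^i\eta^i$.

As in \cite{O}, a \emph{polarization} is a family $\xi_{i,l}\in\cV$, $l\in\Z_i$, with the same parities and pairings as the monomials $\mathbf e_iz^{-l-w_i}$. For bosons we omit $l=0$ and require vanishing residues. The difference $\xi_{i,l}-\mathbf e_iz^{-l-w_i}$ must vanish for $l<0$, contain only negative modes for $l=0$, and contain only nonpositive modes for $l>0$. Put
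\[
\sA=\{(i,l):\ l\in\Z_i,\ l>0\}\cup\{(i,0):\ i\text{ odd},\ 0\in\Z_i\}.
\]
Then $\cV=\cV^+\oplus\cV^-$, where $\cV^-$ is spanned by the $\xi_\mu$ with $\mu\in\sA$, and $\cV^+$ is defined by $c_\mu=0$ for all $\mu\in\sA$. Set
\begin{equation}\label{w02}
\omega_{0,2}(z_1,z_2)=\sum_{(i,l)\in\sA}\epsilon_{i,l}\,\xi_{i,l}(z_1)\otimes\xi_{i,-l}(z_2).
\end{equation}
Here $\epsilon_{i,l}=l$ for bosons, while for fermions $\epsilon_{i,l}=1$ if $l>0$ and $\epsilon_{i,0}=\frac12$. This is the expansion in $|z_2|<|z_1|$ of a supersymmetric bidifferential with the diagonal singularity \eqref{OPE}. We write $t=\hbar^{1/2}$.

\begin{definition}\label{def:curve}
A \emph{super spectral curve} for $\cW^k(\g)$ consists of:
\begin{itemize}
\item a sector and a polarization;
\item a real \emph{slope} $\nu\geq0$;
\item series $\omega_{0,1},\omega_{\frac12,1}\in\h((z))$ with poles of order at most $\nu+1$, such that $\alpha(\omega_{0,1})$ is a nonzero series for every root $\alpha$;
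\item \emph{$D$-terms} $D^a_l\in\C[[t]]$, for even $a$ and integers $l$ with $m_a\nu<l\leq d_a\nu$.
\end{itemize}
\end{definition}

The constraints will be labelled by
\[
\sI=\{(a,l):\ l\in\Z_a,\ l>m_a\nu\}\subset\sA.
\]
Let $M(z)$ be the block diagonal matrix with blocks $\partial P_a/\partial J^i$ and $C^a_i$, evaluated at $J=\omega_{0,1}(z)$. By Proposition~\ref{prop:Miura}(2), the condition on roots says exactly that $M$ is an automorphism of $\cV$. For $\lambda=(a,l)\in\sI$ define
\[
\ell_\lambda(\xi)=\Res_{z=0}z^{l+d_a-1}(M\xi)^a .
\]
Row $a$ of $M$ has a pole of order at most $m_a(\nu+1)$. Hence $\ell_\lambda$ depends only on modes $\geq l-m_a\nu>0$, and it vanishes on $\cV^+$. Let $\zeta_\lambda$ be the $\cV^-$-component of $M^{-1}\mathbf e_az^{-l-d_a}$. Then $\ell_\lambda(\zeta_\mu)=\delta_{\lambda\mu}$, so
\begin{equation}\label{split}
\cV^-=E\oplus\bigoplus_{\lambda\in\sI}\C\zeta_\lambda,\qquad E:=\cV^-\cap\bigcap_{\lambda\in\sI}\ker\ell_\lambda .
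\end{equation}
We denote the projection onto $E$ by $\Pi$. The space $E$ will supply the extra variables.

\begin{lemma}\label{lem:dim}
The following formula holds in each parity separately:
\[
\dim E=|\sA\setminus\sI|+\sum_{\alpha\in\Delta^+}\bigl(1+\ord_z\alpha(\omega_{0,1})\bigr).
\]
\end{lemma}
\begin{proof}
Let $\mathcal R\subset\cV$ be defined by $c_\lambda=0$ for $\lambda\in\sI$, and let $M'=\operatorname{diag}(z^{m_a})M$. Then $E\cong\mathcal R/M'\cV^+$. The $\C[[z]]$-lattice $\cV^+$ has index $|\sA\setminus\sI|$ in $\mathcal R$, and $M'\cV^+$ has relative index $\ord_z\det M'$ in $\cV^+$. Now use Proposition~\ref{prop:Miura}(2), which also gives $\sum_am_a=|\Delta^+|$ in each parity by comparison of degrees.
\end{proof}

\subsection{Abstract Super Loop Equations}
A system of \emph{correlators} is a family of even supersymmetric tensors
\[
\omega_{g,n}\in(\cV^-)^{\otimes n},\qquad n\geq1,\quad g\in\tfrac12\Z,\quad\chi:=2g-2+n\geq1.
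\]
Here $n$ counts both bosonic and fermionic entries, and $g$ may be negative. We call these tensors stable. Put $\omega_n=\sum_gt^{2g-2+n}\omega_{g,n}$, where the sum also includes $\omega_{0,1}$, $\omega_{\frac12,1}$ and $\omega_{0,2}$.

For a monomial $Y=\no{\partial^{k_1}\varphi^{i_1}\cdots\partial^{k_p}\varphi^{i_p}}$ define
\begin{equation}\label{Q}
\cQ_n[Y](z;z_1,\dots,z_n)=\partial_{\tilde z_1}^{k_1}\cdots\partial_{\tilde z_p}^{k_p}\sum_\pi\pm\prod_{b\in\pi}\omega_{|b|}(b)\,\Big|_{\tilde z_1=\dots=\tilde z_p=z},
\end{equation}
and extend linearly in $Y$. The sum runs over the set partitions of $(\tilde z_1,\dots,\tilde z_p,z_1,\dots,z_n)$ in which every block contains some $\tilde z_j$. In the entry $\tilde z_j$ we take the component $i_j$, and the sign is that of the permutation of fermionic entries. In a block $\{\tilde z_i,\tilde z_j\}$ the singularity \eqref{OPE} is subtracted from $\omega_{0,2}$. In a block $\{\tilde z_i,z_j\}$ we expand $\omega_{0,2}$ in $|\tilde z_i|<|z_j|$.

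Let $X^a[\omega]$ be the result of substituting $J=\omega$ and $\Gamma=0$ in the differential polynomial $X^a$, and put
\begin{equation}\label{c}
c^a(z)=t^{m_a}X^a\bigl[t^{-1}\omega_{0,1}+\omega_{\frac12,1}\bigr]+t\sum_lD^a_lz^{-l-d_a}=:\sum_lc^a_lz^{-l-d_a}.
\end{equation}
Thus $c^a=0$ for odd $a$. The first term has a pole of order at most $d_a(\nu+1)$, so
\begin{equation}\label{cvanish}
c^a_l=0\qquad\text{for }l>d_a\nu.
\end{equation}

\begin{definition}\label{def:SLE}
Let $\cQ^a_n=t^{m_a}\cQ_n[X^a]-\delta_{n,0}c^a$. The \emph{abstract super loop equations} are
\[
\Res_{z=0}z^{l+d_a-1}\cQ^a_n(z;z_1,\dots,z_n)=0\qquad\text{for all }(a,l)\in\sI,\ n\geq0.
\]
Equivalently, $\cQ^a_n$ has a pole of order at most $d_a+m_a\nu$ in $z$.
\end{definition}

\subsection{The Recursion}
Let $\cQ^a_{g,n}$ be the coefficient of $t^{2g-1+n}$ in $\cQ^a_n$. For $2g-1+n\geq1$ define $\tilde\cQ^a_{g,n}$ by
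\begin{equation}\label{Qtilde}
\cQ^a_{g,n}=\sum_iM^a_i(z)\,\omega^i_{g,n+1}(z,z_1,\dots,z_n)+\tilde\cQ^a_{g,n},
\end{equation}
where $i$ is the component in the first entry. The recursion kernels are
\[
K_a(z_0,z)=-\sum_{l:\,(a,l)\in\sI}\zeta_{a,l}(z_0)\,z^{l+d_a-1}.
\]
The \emph{initial data} of a system of correlators are the tensors $\omega^E_{g,n}=\Pi^{\otimes n}\omega_{g,n}$.

\begin{proposition}\label{prop:STR}
A solution of the abstract super loop equations is determined by its initial data, through the \emph{super topological recursion}
\begin{align}
\hat\omega_{g,n+1}(z_0,z_1,\dots,z_n)&=\sum_a\Res_{z=0}K_a(z_0,z)\,\tilde\cQ^a_{g,n}(z;z_1,\dots,z_n),\label{R1}\\
\omega_{g,n}&=\omega^E_{g,n}+\sum_{j=1}^n\Pi_1\cdots\Pi_{j-1}\,\hat\omega^{(j)}_{g,n}.\label{R2}
\end{align}
Here $\Pi_i$ acts on the $i$th entry, and $\hat\omega^{(j)}$ is $\hat\omega$ with its first entry moved to position $j$, with the fermionic sign. The recursion is on $\chi$ and, for fixed $\chi$, on the number of bosonic entries.
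\end{proposition}
\begin{proof}
By \eqref{Qtilde}, the loop equations give the value of each $\ell_\lambda$ on the first entry of $\omega_{g,n+1}$. By \eqref{split}, this says that \eqref{R1} equals $(1-\Pi_1)\omega_{g,n+1}$. Formula \eqref{R2} follows from supersymmetry and the identity
\[
1-\Pi_1\cdots\Pi_n=\sum_j\Pi_1\cdots\Pi_{j-1}(1-\Pi_j).
\]

It remains to check that the formulae are recursive. Put $\chi=2g-1+n$, and consider a term of $\cQ^a_{g,n}$ with a stable factor of order $t^{\chi'}$. The only factor carrying a negative power of $t$ is $t^{-1}\omega_{0,1}$. Each copy of it uses one boson of a monomial of $X^a$, and some field is left for the stable factor. There are therefore at most $m_a$ copies, and $\chi'\leq\chi$.

If $\chi'=\chi$, there are exactly $m_a$ copies and no other stable factor, and the remaining fields have total weight $w_a$. If a single field remains, we obtain the first term of \eqref{Qtilde}. Otherwise $a$ is even and two fermions remain. Then the bosonic entries of the stable factor are among $z_1,\dots,z_n$, whereas the component being computed also has the bosonic entry $z_0$.
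\end{proof}

\section{Super Airy Structures}\label{sec:SAS}

\subsection{Review of Super Airy Structures}
Let $\mathcal D_\hbar$ be the completed algebra generated by $t$, by even and odd variables $x$, and by the $\hbar\partial_x$, all of degree one. A \emph{partial super Airy structure} \cite{SAS,AKOO} is a family $\sH_\lambda\in\mathcal D_\hbar$, indexed by some of the variables and having their parities, such that
\begin{equation}\label{SAS}
\sH_\lambda=\hbar\,\partial_{x_\lambda}+(\text{degree}\geq2),\qquad[\sH_\lambda,\sH_\mu]=\hbar\sum_\rho f^\rho_{\lambda\mu}\sH_\rho
\end{equation}
for some $f^\rho_{\lambda\mu}\in\mathcal D_\hbar$. All brackets are supercommutators. The remaining variables are called extra; the original definition \cite{SAS} allows a single odd one. Our operators need not satisfy \eqref{SAS}, so we prove existence directly. It is convenient to use the variables $y=x/t$.

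\subsection{Constraints of $\cW$-Superalgebra Type}
Fix a super spectral curve. Let $\cP$ be the polynomial superalgebra in variables $y_{i,l}$, $(i,l)\in\sA$, where $y_{i,l}$ has the parity of $i$ and \emph{energy} $l$. Put
\[
\delta(z)=\sum_{\mu\in\sA}\xi_\mu(z)\frac{\partial}{\partial y_\mu},\qquad
\varphi(z)=t^{-1}\omega_{0,1}+\omega_{\frac12,1}+\delta(z)+\sum_{(i,l)\in\sA}\epsilon_{i,l}\,\xi_{i,-l}(z)\,y_{i,l}.
\]
A polarization is a unitriangular isometry, so the components of $\varphi$ satisfy \eqref{OPE}. They make $\cP[t^{\pm1}]$ a module over $V_{r|s}$, twisted by parity in the R sector. In either sector, the field of a monomial is given by Wick's rule: multiply the free fields at distinct points, remove the contractions \eqref{OPE}, differentiate, and restrict to the diagonal. Write $X^a(z)=\sum_{l\in\Z_a}X^a_lz^{-l-d_a}$ and define
\begin{equation}\label{H}
H_\lambda=t^{m_a}X^a_l-c^a_l,\qquad\lambda=(a,l)\in\sI.
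\end{equation}
Each element of $\cP[t]$ is killed by all but finitely many $H_\lambda$.

We identify linear forms in $y$ with $\cV^-$ by $y_\mu\mapsto\xi_\mu$. Let $u_\lambda$ be the linear form corresponding to $\zeta_\lambda$, and let $\cP^E$ be the subalgebra generated by $E$. Then $\cP=\cP^E[u_\lambda:\lambda\in\sI]$, and $\partial_\lambda:=\partial/\partial u_\lambda$ equals $\ell_\lambda(\delta)$.

\begin{lemma}\label{lem:lead}
We have $H_\lambda=\partial_\lambda+B_\lambda+O(t)$. Here $B_\lambda=0$ for odd $\lambda$, and for even $\lambda=(a,l)$,
\[
B_\lambda=\Res_{z=0}z^{l+d_a-1}\,\tfrac12\sum_{i,j}B^a_{ij}(\omega_{0,1}(z))\,\Gamma^i(z)\Gamma^j(z).
\]
This operator acts only on the odd variables, and it lowers the energy by at least $l-m_a\nu>0$.
\end{lemma}
\begin{proof}
Expand $X^a(z)$ in the scalar and operator parts of $\varphi$. The terms with no operator factor are cancelled by $c^a$. The others contain at most $m_a$ copies of $t^{-1}\omega_{0,1}$. If there are exactly $m_a$, the remaining factor is one field or two fermions, without derivatives. The first case gives $\ell_\lambda(\delta)$, since $\ell_\lambda$ sees only positive modes. The second gives $B_\lambda$. The energy bound holds because $B^a(\omega_{0,1})$ has a pole of order at most $m_a(\nu+1)$, and the mode $l'$ of $\Gamma$ lowers the energy by at least $l'$.
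\end{proof}

A \emph{word} is a product $X^{a_1}_{l_1}\cdots X^{a_p}_{l_p}$, and its \emph{mode} is $\sum_il_i$.

\begin{lemma}\label{lem:OPE}
On any given vector, $[X^a_l,X^b_{l'}]$ acts as a finite $\C$-linear combination of words of mode $l+l'$ which satisfy
\[
\sum_id_{a_i}\leq d_a+d_b-1,\qquad\sum_i\lfloor d_{a_i}\rfloor\leq m_a+m_b.
\]
\end{lemma}
\begin{proof}
The commutator is a linear combination of the modes $(X^a_{(j)}X^b)_{l+l'}$ with $j\geq0$. Expand $X^a_{(j)}X^b$ in ordered monomials of weight $d_a+d_b-1-j$. The generators in each monomial satisfy the first inequality. This implies the second unless $a$ and $b$ are both even.

In that case, the second can fail only for $j=0$ and for monomials in even generators without derivatives. These terms form a polynomial $R$ in the even generators. Take symbols and set $\Gamma=0$. By \eqref{Poisson} we get $R(P_1,\dots,P_r)=0$. The $P_a$ have nonzero Jacobian, so $R=0$.

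To pass from monomials to words, use the Borcherds identity, valid in both sectors:
\[
\sum_{j\geq0}\binom pj(X_{(n+j)}Y)_{(p+q-j)}=\sum_{j\geq0}(-1)^j\binom nj\bigl(X_{(p+n-j)}Y_{(q+j)}\mp(-1)^nY_{(q+n-j)}X_{(p+j)}\bigr).
\]
By descending induction on $n$, a mode of $X_{(n)}Y$ acts on a given vector as a finite combination of products of one mode of $X$ and one of $Y$, with the same total mode. Induction on the length of the monomial finishes the proof.
\end{proof}

\begin{lemma}\label{lem:words}
Let either $\sigma_a=d_a$ for all $a$, or $\sigma_a=\lfloor d_a\rfloor$ for all $a$. Let $v\in\cP[t]$ and $q\in\frac12\Z$, and suppose that $t^{\sigma_a}X^a_lv=O(t^q)$ whenever $l>\sigma_a\nu$. If $\sigma\in\frac12\Z$ satisfies $\sum_i\sigma_{a_i}\leq\sigma$ and $\sum_il_i>\sigma\nu$, then
\[
t^\sigma X^{a_1}_{l_1}\cdots X^{a_p}_{l_p}v=O(t^q).
\]
\end{lemma}
\begin{proof}
A monomial of $X^a$ has at most $\lfloor d_a\rfloor$ bosons, so $t^{\sigma_a}X^a_l$ contains no negative power of $t$. We use induction on $\sum_id_{a_i}$. Since $\nu\geq0$, the word is nonempty and some $l_i$ exceeds $\sigma_{a_i}\nu$. Move this factor to the right end. The resulting term is $O(t^q)$ by hypothesis. By Lemma~\ref{lem:OPE}, the commutators produce words with the same mode, smaller $\sum d_{a_i}$, and no larger $\sum\sigma_{a_i}$. The induction hypothesis applies to them.
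\end{proof}

The next lemma replaces the commutator condition in \eqref{SAS}.

\begin{lemma}\label{lem:comp}
Let $v\in\cP[t]$ and $q\in\Z_{\geq0}$, and suppose that $H_\lambda v=O(t^q)$ for all $\lambda\in\sI$.
\begin{enumerate}
\item For odd $\lambda,\mu$ we have $[H_\lambda,H_\mu]v=O(t^{q+1})$.
\item If also $H_\lambda v=O(t^{q+1})$ for all odd $\lambda$, then $[H_\lambda,H_\mu]v=O(t^{q+1})$ for all $\lambda,\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For even $a$ and $l>d_a\nu$, \eqref{cvanish} gives $t^{d_a}X^a_lv=tH_{a,l}v=O(t^{q+1})$. For odd $a$ and $l>m_a\nu$ we have $t^{m_a}X^a_l=H_{a,l}$, where $m_a=\lfloor d_a\rfloor=d_a-\frac12$. Moreover, for $\lambda=(a,l)$ and $\mu=(b,l')$ in $\sI$,
\begin{equation}\label{strict}
[H_\lambda,H_\mu]=t^{m_a+m_b}[X^a_l,X^b_{l'}],\qquad l+l'>(m_a+m_b)\nu.
\end{equation}
We expand this by Lemma~\ref{lem:OPE} and apply Lemma~\ref{lem:words} with $\sigma=m_a+m_b$.

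For (1), use the weights $d_c$ and the exponent $q+\frac12$. This is allowed because $d_a+d_b-1=m_a+m_b$ for odd $a,b$. We get $[H_\lambda,H_\mu]v=O(t^{q+1/2})$. Only integer powers of $t$ occur in this vector, so (1) follows. For (2), use the weights $\lfloor d_c\rfloor$ and the exponent $q+1$.
\end{proof}

\begin{proposition}\label{prop:exist}
Setting $u=0$ gives a $\C[[t]]$-linear bijection
\[
\{Z\in\cP[[t]]:\ H_\lambda Z=0\text{ for all }\lambda\in\sI\}\longrightarrow\cP^E[[t]].
\]
If $Z|_{u=0}=t^qA+O(t^{q+1})$, then $Z=t^qSA+O(t^{q+1})$, where
\[
S=\exp\Bigl(-\sum_{\lambda\ \mathrm{even}}u_\lambda B_\lambda\Bigr).
\]
\end{proposition}
\begin{proof}
Write $H^0_\lambda=\partial_\lambda+B_\lambda$. Let $\cP'\subset\cP$ consist of the polynomials independent of all odd $u_\lambda$. It is the tensor product of the algebra of even variables with the finite-dimensional exterior algebra $\bigwedge E_{\bar1}$.

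Lemma~\ref{lem:comp}(2) with $q=0$ gives $[H^0_\lambda,H^0_\mu]v=0$ for all $v\in\cP'$. For $\lambda$ odd and $\mu$ even, this shows that $B_\mu$ preserves $\cP'$, and hence $\bigwedge E_{\bar1}$. For two even indices, it shows that the $B_\mu$ commute there. By the energy bound they are nilpotent on $\bigwedge E_{\bar1}$, and almost all are zero. Thus $S$ is a linear automorphism of $\cP'$, and
\begin{equation}\label{conj}
H^0_\lambda S=S\,\partial_\lambda\quad\text{on }\cP'\qquad(\lambda\text{ even}).
\end{equation}
The common kernel of all the $H^0_\lambda$ is therefore $S\cP^E$. The lowest nonzero coefficient of a solution lies in this kernel, and $(SA)|_{u=0}=A$ for $A\in\cP^E$. This proves injectivity and the last assertion.

For surjectivity, suppose that $v\in\cP[t]$ satisfies the constraints and a given initial condition modulo $t^q$. We start from $v=0$ and $q=0$. Write $H_\lambda v=t^qR_\lambda+O(t^{q+1})$, where almost all $R_\lambda\in\cP$ vanish. We correct $v$ in three steps.

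First, Lemma~\ref{lem:comp}(1) gives $\partial_\lambda R_\mu+\partial_\mu R_\lambda=0$ for odd $\lambda,\mu$. By the Poincar\'e lemma in odd variables, there is $A_1\in\cP$ with $\partial_\lambda A_1=R_\lambda$ for all odd $\lambda$. Replace $v$ by $v-t^qA_1$. Now $R_\lambda=0$ for odd $\lambda$.

Second, Lemma~\ref{lem:comp}(2) applies to the new $v$. It shows that the even $R_\mu$ lie in $\cP'$ and satisfy $H^0_\lambda R_\mu=H^0_\mu R_\lambda$. By \eqref{conj} and the Poincar\'e lemma, there is $A_2\in\cP'$ with $\partial_\mu A_2=S^{-1}R_\mu$ for all even $\mu$. Then $v-t^qSA_2$ satisfies every constraint modulo $t^{q+1}$.

Third, add $t^qSA_3$, with $A_3\in\cP^E$ chosen so that the initial condition holds modulo $t^{q+1}$. The approximations converge $t$-adically to the required solution.
\end{proof}

A series $\cF=\sum_{\chi\geq1}t^\chi\cF_\chi$, with $\cF_\chi\in\cP$ even and without constant term, defines correlators by
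\begin{equation}\label{dict}
\omega_{g,n}(z_1,\dots,z_n)=\delta(z_1)\cdots\delta(z_n)\,\cF_{2g-2+n}\big|_{y=0}.
\end{equation}
In the variables $x=ty$, this says that the Taylor coefficients of $\cF$ at order $\hbar^{g-1}$ are the coefficients of $\omega_{g,n}$ in the polarized basis. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\g$ be any of the algebras of Section~\ref{sec:STR}, let $k\neq-h^\vee$, and take any super spectral curve for $\cW^k(\g)$. Choose even supersymmetric tensors $\omega^E_{g,n}\in E^{\otimes n}$, with finitely many nonzero for each $\chi\geq1$. Let $\cF^E\in t\cP^E[[t]]$ correspond to them under \eqref{dict}.
\begin{enumerate}
\item There is a unique $Z\in\cP[[t]]$ such that $H_\lambda Z=0$ for all $\lambda\in\sI$ and $Z|_{u=0}=e^{\cF^E}$. It has the form $Z=e^\cF$ with $\cF\in t\cP[[t]]$ even.
\item The abstract super loop equations have exactly one solution with initial data $\omega^E_{g,n}$. It is computed by the super topological recursion \eqref{R1}--\eqref{R2}.
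\item This solution and the free energy $\cF$ are related by \eqref{dict}. In particular, only finitely many $\omega_{g,n}$ are nonzero for each $\chi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:exist} gives $Z$, which is even by uniqueness. The $B_\lambda$ lower the energy, so $S1=1$ and $Z=1+O(t)$. This proves (1).

Define correlators from $\cF$ by \eqref{dict}. Their initial data are the prescribed ones, because $\cF|_{u=0}=\cF^E$. We have $e^{-\cF}\varphi(z)e^\cF=\delta(z)+\Omega(z)$, where $\Omega$ is multiplication by
\[
t^{-1}\omega_{0,1}+\omega_{\frac12,1}+\sum_{(i,l)\in\sA}\epsilon_{i,l}\xi_{i,-l}\,y_{i,l}+\delta(z)\cF .
\]
By \eqref{w02} and \eqref{dict}, the value of $\delta(z_1)\cdots\delta(z_{n-1})\Omega(z_n)$ at $y=0$ is $\omega_n$.

Apply a product of operators $\delta(\tilde z_j)+\Omega(\tilde z_j)$ to $1$. Each operator either creates a new factor $\Omega$ or differentiates an existing factor, so the result is a sum over the set partitions of the $\tilde z_j$. Wick's rule subtracts \eqref{OPE} from the blocks of size two. Further derivations $\delta(z_j)$ can only join existing blocks. Comparing with \eqref{Q}, we obtain
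\[
\delta(z_1)\cdots\delta(z_n)\bigl(Z^{-1}H_{a,l}Z\bigr)\big|_{y=0}=\pm\Res_{z=0}z^{l+d_a-1}\cQ^a_n,
\]
with an overall sign in each component. Hence these correlators solve the loop equations. By Proposition~\ref{prop:STR} they form the only solution with these initial data, and they obey the recursion.
\end{proof}

\begin{remark}\label{rem:Osuga}
For $\osp(1|2)$ the generators are
\begin{equation}\label{LG}
L=\tfrac12\no{JJ}+\tfrac12\no{\partial\Gamma\,\Gamma}+\rho\,\partial J,\qquad G=J\Gamma+2\rho\,\partial\Gamma,
\end{equation}
with central charge $\frac32-12\rho^2$. Let $\omega_{0,1}$ have a pole of order $N\geq1$, and take $\nu=N-\frac12$. The constraints come from $L_l$ and $G_l$ with $l\geq N$, and there are $N$ $D$-terms. Lemma~\ref{lem:dim} gives $\dim E=0|1$, so all initial data vanish. Up to normalisations, this is the setting of \cite[Theorem 3.4]{O}.
\end{remark}

\begin{remark}\label{rem:border}
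Suppose that the pole order of $\omega_{0,1}$ is less than $\nu+1$, and that $m_a\nu$ is a positive integer for some even $a$. Then we may add this one pair $(a,m_a\nu)$ to $\sI$, with its own $D$-term, and Proposition~\ref{prop:exist} and Theorem~\ref{thm:main} remain true. Indeed, the smaller pole order ensures that $\ell_\lambda$ still sees only positive modes and that $B_\lambda$ still lowers the energy. The inequality in \eqref{strict} fails only for the commutator of the new even operator with itself, which is zero.
\end{remark}

\subsection{The Genus Expansion}
We now determine when the usual formalism suffices.

\begin{theorem}\label{thm:genus}
Let $k\neq-h^\vee$.
\begin{enumerate}
\item Suppose that $\g$ is a Lie algebra or $\osp(1|2n)$. On every super spectral curve, the operators $\sH_\lambda=tH_\lambda$ satisfy \eqref{SAS}, with $x_\lambda=tu_\lambda$. If the initial data vanish for $g<0$, then so do the correlators.
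\item For every other $\g$ and every integer $K\geq2$, there are an NS curve and initial data supported at $(g,n)=(\frac12,2)$ such that $\omega_{\frac{3-K}2,K}\neq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Here $s\leq1$, so $B_\lambda=0$ and $S=1$. A nonzero monomial with $b$ fermions carries at least $b(b-1)/2\geq\lfloor b/2\rfloor$ derivatives. A monomial of $X^a$ thus has at most $\lceil d_a\rceil=m_a+1$ factors. Hence $t^{m_a+1}X^a$ is a differential polynomial in $t\varphi$ with coefficients in $\C[t]$. Together with Lemma~\ref{lem:lead}, this gives the first condition in \eqref{SAS}.

Write $[\sH_\lambda,\sH_\mu]=\hbar T$ with $T\in\mathcal D_\hbar$. Replacing $\hbar\partial_{x_\rho}$ by $\sH_\rho$, degree by degree, gives $T=\sum_\rho f^\rho\sH_\rho+T'$, where $T'$ differentiates only the extra variables. Now $T'$ kills every solution. By Proposition~\ref{prop:exist}, its lowest coefficient in $t$ kills $\cP^E$. Therefore $T'=0$, which is the second condition.

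Vanishing for $g<0$ means that $\deg\cF_\chi\leq\chi+2$ for all $\chi$. Assume this below order $\chi$, and let $\cF_{<\chi}$ be the corresponding truncation. Then $\hbar\cF_{<\chi}$ is a polynomial in $t$ and $x$. Consequently
\[
e^{-\cF_{<\chi}}\sH_\lambda e^{\cF_{<\chi}}\cdot1=-t^{\chi+1}\partial_\lambda\cF_\chi+O(t^{\chi+2})
\]
is a power series in $t$ and $x=ty$. So $\deg\partial_\lambda\cF_\chi\leq\chi+1$ for all $\lambda$, and the initial data bound the degree of $\cF_\chi|_{u=0}$.

(2) Take $\tau_0,v,a,\beta$ from Proposition~\ref{prop:Miura}(3), and a point $\tau_1\in\h$ at which no root vanishes. Use the monomial polarization and
\[
\nu=0,\qquad\omega_{\frac12,1}=0,\qquad\omega_{0,1}=z^{-1}(\tau_0+z^K\tau_1).
\]
There are no $D$-terms. Every $H_\lambda$ lowers the energy, so $1$ is a solution. For $1\leq j\leq K$, let $\theta_j=\sum_iv^iy_{i,j-1/2}$, which corresponds to $vz^{-j}\in\cV^-$. Since $C(\tau_0+z^K\tau_1)v=O(z^K)$, each $\theta_j$ lies in $E$.

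Choose $\cF^E=t\,\theta_K\theta_1$. Proposition~\ref{prop:exist}, applied to $Z-1$, gives $\cF_1=S(\theta_K\theta_1)$. Let $\lambda=(a,1)$. From $B^a(\tau_0+z^K\tau_1)v=\beta v+O(z^K)$ we get
\[
[B_\lambda,\theta_j]=\beta\,\theta_{j-1}+(\text{positive modes of }\Gamma),\qquad\theta_0:=0.
\]
Up to an additive constant, the coefficient of $u_\lambda^{K-2}$ in $\cF_1$, with all other $u_\mu$ set to zero, is therefore
\[
\frac{(-\beta)^{K-2}}{(K-2)!}\,\theta_2\theta_1\neq0.
\]
This term has $\chi=1$ and $n=K$.
\end{proof}

The degree argument in (1) applies to any operators of the shape \eqref{SAS}. So for $K\geq4$, the constraints in (2) cannot be recombined into operators of that shape with the same linear parts. By contrast, let $\g=\osp(1|2n)$, let $\omega_{0,1}$ have a pole of order $N\geq1$ with regular leading coefficient, and take $\nu=N-1+\frac1{2n}$. Then $\dim E=0|1$, and we obtain super Airy structures in the original sense of \cite{SAS}.

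\section{Applications to Gaiotto Vectors}\label{sec:G}

In this section the polarization is the monomial one and
\[
\omega_{0,1}=\tau/z,\qquad\omega_{\frac12,1}=Q/z,
\]
where $\tau,Q\in\h$ and no root vanishes at $\tau$. Then $\cP$ is a Fock module of momentum $\tau/t+Q$. The mode $X^a_l$ lowers the energy by exactly $l$, and the splitting \eqref{split} is homogeneous.

\subsection{Gaiotto Vectors in Arbitrary Rank}
Let $h$ be the largest weight of an even generator. For even $a$, put $\Lambda_a=t^{2-h}D_a$ with $D_a\in\C$ if $d_a=h$, and put $\Lambda_a=0$ otherwise. Consider the equations
\begin{equation}\label{Whit}
X^a_lZ=\delta_{l,1}\Lambda_aZ\quad(a\text{ even},\ l\geq1),\qquad X^a_lZ=0\quad(a\text{ odd},\ l>m_a/h).
\end{equation}
For Lie algebras these are the Whittaker conditions of \cite{BBCC}, and for $\osp(1|2)$ they are those of \cite{O}.

\begin{proposition}\label{prop:Gaiotto}
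The solutions of \eqref{Whit} in $\cP[[t]]$ form a free $\C[[t]]$-module of rank $2^e$, where
\[
e=\#\{(a,l):\ a\text{ odd},\ l\in\Z_a,\ 0\leq l\leq m_a/h\}.
\]
The solution with $Z|_{u=0}=1$ is computed by the super topological recursion with zero initial data, and it has the following properties.
\begin{enumerate}
\item Its energy decomposition is $Z=1+\sum_{j\in\Z_{>0}}Z^{(j)}$, where $Z^{(j)}$ is a homogeneous polynomial of degree $j$ in the $\Lambda_a$, with coefficients rational in $t$.
\item Its stable correlators vanish for $g<1$ in the NS sector, and for $g<1-s/4$ in the R sector.
\end{enumerate}
\end{proposition}
\begin{proof}
Equations \eqref{Whit} are the constraints of slope $\nu=1/h$. Lemma~\ref{lem:dim} gives $\dim E=0|e$, so Proposition~\ref{prop:exist} and Theorem~\ref{thm:main} give the first two assertions.

On the finite-dimensional space of energy $j$, the map $A\mapsto\bigl((X^a_lA)_{(a,l)\in\sI},A|_{u=0}\bigr)$ is injective over $\C(t)$, by uniqueness for zero $D$-terms. For $j>0$, a left inverse expresses $Z^{(j)}$ linearly in the vectors $\Lambda_aZ^{(j-1)}$. This gives (1). Part (2) is proved in Appendix~\ref{app:genus}.
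\end{proof}

By (1), we may specialise $t$ to any complex number outside a countable set. This gives a Gaiotto vector in the completed Fock module.

Now let $\g=\osp(1|2)$ in the R sector, with generators \eqref{LG} and $Q=\rho$. Write $y_l$ and $\theta_l$ for the even and odd variables, and put $p=\tau/t$. The highest weight vectors are $|+\rangle=1$ and $|-\rangle=\theta_0/\sqrt2$, with $G_0|\pm\rangle=\frac p{\sqrt2}|\mp\rangle$. The fermionic Gaiotto vector is the solution with $Z|_{u=0}=|-\rangle$. It is obtained from the bosonic one by applying $\sqrt2(\frac12\theta_0-\partial_{\theta_0})$, since this operator supercommutes with all free fields.

\subsection{With Matter}
We keep this rank one notation. Ito's vectors with one hypermultiplet \cite{Ito}, discussed in \cite[Section 4.4]{O}, satisfy equations of the form
\begin{equation}\label{matter}
\begin{gathered}
L_1Z_\pm=\Lambda Z_\pm,\qquad G_1Z_\pm=c_\pm Z_\mp,\qquad L_2Z_\pm=c_+c_-Z_\pm,\\
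L_{l+1}Z_\pm=G_lZ_\pm=0\qquad(l\geq2).
\end{gathered}
\end{equation}
The obstacle noted in \cite{O} is that $G_1$ exchanges the two vectors. We remove it by encoding the $G_1$ equation in the initial data.

\begin{proposition}
Let $\Lambda,c_\pm\in\C$ with $c_+\neq0$. There is a unique pair $Z_\pm\in\cP[[t]]$ satisfying \eqref{matter}, with $Z_+$ even and with energy zero components $|\pm\rangle$. The vector $Z_+$ is computed by the super topological recursion of slope $1$, with $L_1$ included as in Remark~\ref{rem:border}, from the data
\[
D_1=\Lambda,\qquad D_2=c_+c_-,\qquad\cF^E=\gamma\,\theta_1\theta_0,\qquad
\gamma=\frac{(p-\rho)c_+/\sqrt2-\Lambda/2}{(p-\rho)(p-2\rho)-1/4}.
\]
\end{proposition}
\begin{proof}
The constraints of this curve are the equations \eqref{matter} other than the one for $G_1$. The extra variables are $\theta_0$ and $\theta_1$. An even solution $Z_+$ with energy zero component $1$ is thus determined by a free coefficient $\gamma$, and its energy one component is $by_1+\gamma\theta_1\theta_0$. On energy one,
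\[
L_1=(p-\rho)J_1+\tfrac12\Gamma_0\Gamma_1,\qquad G_1=(p-2\rho)\Gamma_1+J_1\Gamma_0,\qquad\Gamma_0=\tfrac12\theta_0+\partial_{\theta_0}.
\]
Hence $(p-\rho)b+\gamma/2=\Lambda$. We must put $Z_-=G_1Z_+/c_+$, and its energy zero component is $|-\rangle$ exactly when $(p-2\rho)\gamma+b/2=c_+/\sqrt2$. These two equations give the stated $\gamma$, which lies in $t\C[[t]]$.

Finally, $[L_l,G_1]$ is a multiple of $G_{l+1}$, and $[G_l,G_1]=2L_{l+1}$. So $Z_-$ satisfies the same constraints as $Z_+$, and $G_1^2=L_2$ gives $G_1Z_-=c_-Z_+$.
\end{proof}

In the NS sector the same curve has $\dim E=0|1$. The recursion then computes the even vector with constant term $1$ and arbitrary eigenvalues for $L_1$ and $L_2$, as anticipated in \cite[Section 5]{O}.

\section{Conclusion}\label{sec:C}

The duality between loop equations, recursion and differential constraints holds for all principal $\cW$-superalgebras of basic type at non-critical level. The usual genus expansion holds on all our curves precisely when there is no isotropic root.

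Several questions lie outside our results. Our curves are local and unramified, and the proof of Lemma~\ref{lem:words} uses $\nu\geq0$. Non-principal $\cW$-superalgebras would require further free fields, such as $\beta\gamma$-systems. We have also proved nothing about norms of Gaiotto vectors. It would be interesting to know whether the vectors of Proposition~\ref{prop:Gaiotto} have a gauge-theoretic meaning when isotropic roots are present.

\appendix
\section{Computational Details}\label{sec:App}

\subsection{Proof of Proposition~\ref{prop:Miura}}\label{app:Miura}
Let $f$ be a principal nilpotent element of $\g_{\bar0}$, let $\g=\bigoplus_{j\in\frac12\Z}\g_j$ be its Dynkin grading, with $f\in\g_{-1}$, and put $\mathfrak n=\g_{>0}$. We use three known results.
\begin{itemize}
\item[(a)] The algebra $\cW^k(\g)$ is freely generated by fields indexed by a homogeneous basis of the centraliser $\g^f$. A vector of degree $-j$ gives a field of the same parity and of conformal weight $1+j$ \cite{KW,DSK}.
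\item[(b)] The Miura map embeds $\cW^k(\g)$ into $V^\kappa(\g_0)\otimes F(\g_{1/2})$ and preserves weights \cite{KW,Gen,Nak}. The first factor is the affine vertex superalgebra for the form $\kappa=(k+h^\vee)(\cdot|\cdot)-\frac12\kappa_{\g_0}$, where $\kappa_{\g_0}$ is the Killing form of $\g_0$. The second is generated by free fields of weight $\frac12$ with pairing $(f|[\cdot,\cdot])$.
\item[(c)] If $N_+$ is the unipotent supergroup of $\mathfrak n$ and $\mathcal S_f$ is the Slodowy slice, the action map $N_+\times\mathcal S_f\to f+\g_{\geq-1/2}$ is an isomorphism. The algebra of symbols of $\cW^k(\g)$, that is, its $C_2$-algebra, is $\C[f+\g_{\geq-1/2}]^{N_+}$. On symbols, the Miura map is restriction to $f+\g_{-1/2}+\g_0$ \cite{Nak}.
\end{itemize}

\subsubsection*{The embedding}
The even part of $\g$ has integer degrees, and its degree zero part is $\h$. Outside type A, the odd part is the tensor product of a module with integer degrees and the natural module of a symplectic factor. In type A its degrees lie in $\frac{m-n}2+\Z$. There are therefore two cases.

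\emph{Case I: all odd degrees lie in $\Z+\frac12$.} Then $\g_0=\h$ and $\g_{1/2}$ is odd. Since $k\neq-h^\vee$, the target of (b) is $V_{r|s}$ with $s=\dim\g_{1/2}$.

\emph{Case II: $\g$ has type A and $m-n$ is even.} Then $\g_{1/2}=0$. The algebra $\g_0$ is spanned by $\h$ and $\min(m,n)$ pairs of odd root vectors $e_i,f_i$, with roots $\pm\alpha_i$ satisfying $(\alpha_i|\alpha_j)=0$. Take all $e_i$ of charge $1$ for the standard $\Z$-grading of type A, and normalise $(e_i|f_i)=1$. Let $h_\alpha\in\h$ be dual to $\alpha$. We compose (b) with the Wakimoto map familiar from $\mathfrak{gl}(1|1)$:
\[
x\mapsto J(x)+\sum_i\alpha_i(x)\no{b_ic_i}\ \ (x\in\h),\qquad e_i\mapsto b_i,\qquad f_i\mapsto J(h_{\alpha_i})c_i+(k+h^\vee)\partial c_i .
\]
Here $J$ has the form $(k+h^\vee)(\cdot|\cdot)$, and the fermions satisfy $b_i(z)c_j(w)\sim\delta_{ij}/(z-w)$. The affine relations follow from $(\alpha_i|\alpha_j)=0$, $\kappa_{\g_0}|_\h=-2\sum_i\alpha_i^2$ and $\kappa_{\g_0}(e_i,f_i)=0$. The map is injective because its map on symbols is generically invertible. Give $b_i,c_i$ weight $\frac12$, and choose generators homogeneous in charge. A generator of conformal weight $d$ and charge $q\in\{0,\pm1\}$ has image of weight $d-q/2$.

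In both cases $\dim\g^f=\dim\g_0+\dim\g_{1/2}=r|s$, and (1) follows from (a).

\subsubsection*{The determinants}
By (c), the symbols of the generators are coordinates on the quotient by $N_+$. Their differentials at $f+J$, $J\in\h$, give an exact sequence of free $\C[\h]$-modules
\[
0\to\C[\h]\otimes\mathfrak n\xrightarrow{[\,\cdot\,,f+J]}\C[\h]\otimes\g_{\geq-1/2}\to\C[\h]^{r|s}\to0.
\]
The restriction of the last map to $\g_{-1/2}\oplus\g_0$ is a square matrix. Its cokernel is isomorphic to that of the endomorphism $[\,\cdot\,,f+J]$ of $\C[\h]\otimes\mathfrak n$, taken modulo $\g_{-1/2}\oplus\g_0$. By invariance of Fitting ideals, the two determinants agree up to a nonzero constant, in each parity. The latter endomorphism is triangular, with diagonal entries $-\alpha(J)$ for the roots $\alpha$ of $\mathfrak n$. This proves (2) in Case I. In Case II, the Wakimoto map has even Jacobian $1$ and odd Jacobian $\prod_i\alpha_i(J)$ at $b=c=0$. This supplies the remaining roots.

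\subsubsection*{Isotropic roots}
We have $s=0$ for Lie algebras and $s=1$ for $\osp(1|2n)$. For every other $\g$, we claim that there are an isotropic root $\alpha$, a vector $v\neq0$ and a constant $\varepsilon\neq0$ such that, for all $a$,
\begin{equation}\label{wall}
\sum_iv^i\frac{\partial\bar X^a}{\partial\Gamma^i}=\varepsilon\Bigl(\sum_iv^i\Gamma^i\Bigr)\partial_{h_\alpha}\bar X^a\qquad\text{on }\alpha(J)=0.
\end{equation}
In Case II, take $\alpha=\alpha_1$ and let $v$ be the direction $\partial/\partial c_1$. Its dual linear form is $b_1$, and \eqref{wall} is the chain rule for the Wakimoto map.

In Case I, there is an isotropic root $\alpha$ of degree $\frac12$. Indeed, non-isotropic odd roots occur only for $\osp(2m+1|2n)$ and $G(3)$, where $s=\min(2m+1,2n)\geq2$ and $s=2$ respectively. At most one of them has degree $\frac12$, since its double must be the long simple root of the symplectic factor. Now apply the infinitesimal action of $e_\alpha$ to $f+\Gamma+J$, with $\Gamma$ valued in $\g_{-1/2}$. When $\alpha(J)=0$, this moves $\Gamma$ along $v=[e_\alpha,f]\neq0$, moves $J$ along $\pm(e_\alpha|\Gamma)h_\alpha$, and has no other component. For the pairing in (b), the linear form $(e_\alpha|\Gamma)$ is a nonzero multiple of $\sum_iv^i\Gamma^i$. The invariance in (c) gives \eqref{wall}.

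Even roots are not isotropic, so none is proportional to $\alpha$. Choose $\tau_0\in\ker\alpha$ at which no even root vanishes. The terms of degree zero and one in $\Gamma$ in \eqref{wall} give
\[
C(\tau_0)v=0,\qquad B^a(\tau_0)v=-\varepsilon\,\partial_{h_\alpha}P_a(\tau_0)\,v.
\]
By (2), the even Jacobian is invertible at $\tau_0$, so $\partial_{h_\alpha}P_a(\tau_0)\neq0$ for some $a$. This proves (3).\qed

\subsection{Proof of Proposition~\ref{prop:Gaiotto}(2)}\label{app:genus}
For $\lambda=(a,l)\in\sI$ write $t^{m_a}X^a_l=\sum_{q\geq0}t^qH^q_\lambda$. After its $m_a-q$ factors $\tau$ are removed, a monomial contributing to $H^q_\lambda$ has weight at most $q+w_a$. Since $l>0$, it contains an annihilation operator. Whether this operator is bosonic or fermionic, it follows that $H^q_\lambda$ raises the degree in the odd variables by at most $2q+2w_a-2$.

Let $Z^{(j)}_\chi$ be the coefficient of $t^\chi$ in $Z^{(j)}$. We claim that it has odd degree at most $2(\chi-j)$, and in particular vanishes for $\chi<j$. This holds for $\chi=0$, because $Z=1+O(t)$. For $\chi>0$ the constraints give
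\[
(\partial_\lambda+B_\lambda)Z^{(j)}_\chi=D^a_l\,Z^{(j-1)}_{\chi-1}-\sum_{q\geq1}H^q_\lambda Z^{(j)}_{\chi-q},
\]
where absent $D$-terms are zero. By induction, the right side has odd degree at most $2(\chi-j)+2w_a-2$.

Suppose the claim fails. Take the part of $Z^{(j)}_\chi$ of highest odd degree, and within it the part $A\neq0$ of lowest even degree. The odd equations give $\partial_\lambda A=0$ for odd $\lambda$. The even equations give $\partial_\lambda A=0$ for even $\lambda$, because $B_\lambda$ preserves the even degree and does not raise the odd degree. Thus $A\in\cP^E$, which contradicts $Z|_{u=0}=1$.

The bound is preserved by products, so it also holds for $\cF=\log Z$. A monomial of $\cF_\chi$ with energy $j$ and $n$ variables, of which $2m$ are odd, therefore satisfies $\chi\geq j+m$. In the NS sector $j\geq n-m$, so $2g-2=\chi-n\geq0$. In the R sector $j\geq n-m_0$, where $m_0\leq\min(s,2m)$ is the number of zero modes in the monomial. Hence $2g-2\geq m-m_0\geq-s/2$.\qed

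\end{document}
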